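\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KR}{\widehat{KR}{}^{0}}
\newcommand{\hcycl}{\widehat{\mathtt{cycl}}}
\newcommand{\curv}{\mathtt{curv}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\im}{\mathtt{im}}
\newcommand{\Tr}{\mathtt{Tr}}

\begin{document}

\title{Characteristic classes of extensions and Lott's relation
in differential algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lott's relation. It expresses the alternating sum of
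the differential algebraic $K$-theory classes in a short exact sequence of local
systems over a number ring in terms of the Bismut--Lott torsion form. Bunke and
Tamme proved it by developing differential algebraic $K$-theory for arithmetic
schemes. We deduce it from a vanishing theorem for characteristic classes of
extensions, which we prove by excision, homotopy invariance, and
inclusion--exclusion.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains an elementary proof of Lott's relation in the differential
algebraic $K$-theory of a number ring, a theorem of Bunke and Tamme \cite{BT}.
The proof applies to all manifolds and gives the relation integrally. It uses
only the formal properties of the objects that occur in the statement.

We state the relation in Subsection \ref{sec:statement} and describe the
existing proof in Subsection \ref{sec:earlier}. Subsection \ref{sec:idea}
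presents our argument and the sources of its ingredients, and Subsection
\ref{sec:org} gives the plan of the paper.

\subsection{Lott's relation}\label{sec:statement}

Let $R$ be the ring of integers in a number field. Lott \cite{Lott} defined a
secondary $K$-group of a manifold $M$. Its generators are local systems of
$R$-modules with additional geometric data, and its relations come from short
exact sequences. He conjectured that this group maps naturally to
$KR\R/\Z^{-1}(M)$, where $KR$ is the connective algebraic $K$-theory spectrum of
$R$.

Bunke and Gepner \cite{BG} approached this question through the Hopkins--Singer
differential extension $\KR(M)$ of $KR^{0}(M)$, whose flat part is
$KR\R/\Z^{-1}(M)$. As in \cite{BT}, an \emph{$R$-bundle} means a locally
constant sheaf of finitely generated projective $R$-modules. An $R$-bundle $V$
gives a flat complex vector bundle $V_{\sigma}$ for each embedding
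$\sigma\colon R\to\C$. A \emph{geometry} $g$ on $V$ is a family of hermitian
metrics on the $V_{\sigma}$ which is invariant under complex conjugation. Bunke
and Gepner constructed cycle classes $\hcycl(V,g)\in\KR(M)$. They conjectured
the following statement, which says that these classes respect the relations
imposed by Lott.

\begin{theorem}[Lott's relation, {\cite[Thm.~1.3]{BT}}]\label{thm:main}
Let $\cV\colon 0\to V_{0}\to V_{1}\to V_{2}\to 0$ be an exact sequence of
$R$-bundles on a manifold $M$, and let $g=(g_{0},g_{1},g_{2})$ be arbitrary
geometries on its terms. Then
\[
\hcycl(V_{0},g_{0})-\hcycl(V_{1},g_{1})+\hcycl(V_{2},g_{2})=a(\cT(\cV,g))
\quad\text{in }\KR(M)\ .
\]
\end{theorem}

Here $\cT(\cV,g)$ is the Bismut--Lott torsion form, and $a$ is the structure map
from differential forms to differential cohomology. Both are recalled in Section
\ref{sec:diffK}.

\subsection{Earlier work: a review of \cite{BT}}\label{sec:earlier}

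The relation is easy if $\cV$ splits. A non-split sequence cannot be deformed to
a split one over $[0,1]\times M$, since local systems are constant along the
interval. Bunke and Tamme deform it over the projective line
$\mathbb{P}^{1}_{R}$ instead. To use this deformation, they construct a Beilinson
regulator on the level of spectra, a differential algebraic $K$-theory of
arithmetic schemes with its own cycle map, and a homotopy formula along
$\mathbb{P}^{1}$. They identify the form produced by that formula with the
torsion form, using the uniqueness theorem of Bismut and Lott. They also compare
their cycle map with that of \cite{BG}, using the plus construction.

Some special cases have independent proofs in \cite[Sec.~5.5]{BG}. We know of no
other proof of the general case. The higher-dimensional theory of \cite{BT} is of
interest in its own right, but none of the steps just listed is needed below.

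\subsection{Characteristic classes of extensions}\label{sec:idea}

Let $\delta(\cV)$ be the difference of the two sides in Theorem \ref{thm:main}.
It is a flat class, so it lies in an ordinary generalized cohomology group and
does not depend on $g$. It is natural, additive under direct sums, and zero on
split sequences. We show in Theorem \ref{thm:vanishing} that these properties
alone force $\delta=0$, for any ring and any cohomology theory.

Suppose, for illustration, that $M$ is the union of two open sets over each of
which $\cV$ splits. Let $e$ be the class of $\cV$ as an extension of $V_{2}$ by
$V_{0}$, and consider the extensions $(e,e)$, $(e,0)$, $(0,e)$, $(0,0)$ of
$V_{2}$ by $V_{0}\oplus V_{0}$. An excision argument gives
\[
\delta(e,e)-\delta(e,0)-\delta(0,e)+\delta(0,0)=0\ .
\]
The first three extensions differ only by automorphisms of $V_{0}\oplus V_{0}$,
so each of the first three terms equals $\delta(\cV)$. The last term is zero.
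Hence $\delta(\cV)=0$. In general one needs $n$ open sets, and the same argument
works with $2^{n}$ terms.

Several ingredients are borrowed. The class $\delta$ and its vanishing on split
sequences appear in \cite[Sec.~5.5]{BG}. Treating a natural flat error term as a
characteristic class is the method by which two cycle maps are compared in
\cite[Sec.~5.6.3]{BT}. Theorem \ref{thm:vanishing} is a variant of Quillen's
theorem \cite{Quillen} that stable characteristic classes of representations do
not distinguish an exact sequence from the split one. We do not use his theorem,
but the isomorphism $(e,e)\cong(e,0)$ is the key identity of his proof. Our
alternating sum is a cross effect in the sense of Eilenberg and Mac~Lane
\cite{EM}, and cross effects are used in a similar spirit in Scorichenko's
vanishing theorems for functor homology, see \cite{Djament}. The induction in
Lemma \ref{lem:cube} is modelled on the classical bound for the cup length by the
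Lusternik--Schnirelmann category. Our contribution is to combine these
ingredients into a direct argument on an open subset of $M\times\R^{n}$, and to
observe that it proves Lott's relation.

\subsection{Organization of the paper}\label{sec:org}

Section \ref{sec:ext} is purely topological and proves the vanishing theorem. In
Section \ref{sec:diffK} we recall the cycle map and the torsion form, and deduce
Theorem \ref{thm:main}. Appendix \ref{sec:app} supplies a standard covering
lemma, which is needed only for non-compact manifolds.

Manifolds are smooth and second countable. They may be non-compact or
disconnected, and they may have corners.\footnote{In \cite{BT}, metrics are of
product type near the boundary faces. This convention does not affect the
argument, since our auxiliary manifolds are open subsets of $M\times\R^{n}$ and
have no new faces.}

\section{Characteristic classes of extensions}\label{sec:ext}

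In this section $R$ is an arbitrary unital ring, and $E^{*}$ is the cohomology
theory represented by an arbitrary spectrum $E$.

\subsection{The vanishing theorem}

By an \emph{extension} on $M$ we mean an exact sequence
\[
\cV\colon 0\to V_{0}\to V_{1}\xrightarrow{q} V_{2}\to 0
\]
of $R$-bundles on $M$. An isomorphism of extensions is an isomorphism of
complexes. It need not be the identity on the outer terms.

\begin{ddd}\label{def:class}
An \emph{additive characteristic class of extensions} assigns to each extension
$\cV$ on each manifold $M$ an element $\delta(\cV)\in E^{0}(M)$, depending only
on the isomorphism class of $\cV$, such that
\begin{enumerate}
\item $\delta(f^{*}\cV)=f^{*}\delta(\cV)$ for every smooth map $f\colon M'\to M$,
\item $\delta(\cV\oplus\cV')=\delta(\cV)+\delta(\cV')$,
\item $\delta(\cV)=0$ if $\cV$ splits.
\end{enumerate}
\end{ddd}

\begin{theorem}\label{thm:vanishing}
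Every additive characteristic class of extensions is zero.
\end{theorem}

The proof is given in Subsection \ref{sec:proofvan}, after two lemmas.

\subsection{An inclusion--exclusion formula}

Let $M=U_{1}\cup\dots\cup U_{n}$ be an open covering, with $n\ge 1$, and write
$[n]:=\{1,\dots,n\}$. We define
\[
X:=\{(m,t)\in M\times\R^{n}\mid
\text{for every $i\in[n]$, we have $t_{i}\neq 0$ or $m\in U_{i}$}\}\ .
\]
This is an open subset of $M\times\R^{n}$, hence a manifold. Let
$\pi\colon X\to M$ be the projection. For each subset $S\subseteq[n]$ we have a
section of $\pi$,
\[
j_{S}\colon M\to X\ ,\quad m\mapsto(m,t^{S})\ ,\qquad
t^{S}_{i}:=\begin{cases}-1&\text{if }i\in S,\\ \phantom{-}1&\text{if }i\notin S.\end{cases}
\]

\begin{lem}\label{lem:cube}
For every $x\in E^{0}(X)$ we have
$\sum_{S\subseteq[n]}(-1)^{|S|}\,j_{S}^{*}x=0$.
\end{lem}

\begin{proof}
Let $r_{k}\colon X\to X$ change the sign of $t_{k}$. Put $x_{0}:=x$ and
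$x_{k}:=x_{k-1}-r_{k}^{*}x_{k-1}$. The sum in question is
$j_{\emptyset}^{*}x_{n}$. We show by induction that $x_{k}$ vanishes on
$Y_{k}:=\pi^{-1}(U_{1}\cup\dots\cup U_{k})$. This suffices since $Y_{n}=X$, and
it is trivial for $Y_{0}=\emptyset$.

Let $k\ge1$ and $X_{k}:=\pi^{-1}(U_{k})$. Over $U_{k}$ the coordinate $t_{k}$ is
unconstrained. Multiplying it by $1-2s$, for $s\in[0,1]$, therefore gives a
homotopy from the identity to $r_{k}$ through self-maps of the pair
$(X_{k},X_{k}\cap Y_{k-1})$. By excision for the open covering
$Y_{k}=X_{k}\cup Y_{k-1}$, restriction is an isomorphism
\[
E^{0}(Y_{k},Y_{k-1})\xrightarrow{\ \cong\ }E^{0}(X_{k},X_{k}\cap Y_{k-1})\ ,
\]
and it commutes with $r_{k}^{*}$. Hence $r_{k}^{*}$ is the identity on
$E^{0}(Y_{k},Y_{k-1})$. By the induction hypothesis, $x_{k-1}|_{Y_{k}}$ is the
image of a class $y$ in this group. Then $x_{k}|_{Y_{k}}$ is the image of
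$y-r_{k}^{*}y=0$.
\end{proof}

\subsection{A family of extensions}

We keep the notation of the previous subsection.

\begin{lem}\label{lem:family}
Let $\cV$ be an extension on $M$ which splits over each $U_{i}$. Then there is an
extension $\cW$ on $X$ such that $j_{[n]}^{*}\cW$ splits and, for every
$S\neq[n]$,
\begin{equation}\label{eq:shear}
j_{S}^{*}\cW\ \cong\ \cV\oplus
\bigl(0\to V_{0}^{\oplus(n-1)}\xrightarrow{\id}V_{0}^{\oplus(n-1)}\to 0\to 0\bigr)\ .
\end{equation}
\end{lem}

\begin{proof}
For each $i$, the two open sets
\[
X_{i}^{\pm}:=\{(m,t)\in X\mid \pm t_{i}>0\text{ or }m\in U_{i}\}
\]
cover $X$, and their intersection is $\pi^{-1}(U_{i})$. Using a splitting of
$\cV$ over $U_{i}$, we glue $\pi^{*}V_{1}$ on $X_{i}^{+}$ to
$\pi^{*}(V_{0}\oplus V_{2})$ on $X_{i}^{-}$. This gives an extension
$0\to\pi^{*}V_{0}\to W_{i}\to\pi^{*}V_{2}\to0$ on $X$. Let $W$ be the fibre
product of $W_{1},\dots,W_{n}$ over $\pi^{*}V_{2}$. It is the middle term of an
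extension
\[
\cW\colon 0\to\pi^{*}V_{0}^{\oplus n}\to W\to\pi^{*}V_{2}\to0\ .
\]
The section $j_{S}$ takes values in $X_{i}^{-}$ if $i\in S$, and in $X_{i}^{+}$
otherwise. Thus $j_{S}^{*}W$ is the fibre product over $V_{2}$ of the bundles
\[
j_{S}^{*}W_{i}=\begin{cases}V_{0}\oplus V_{2}&\text{if }i\in S,\\
V_{1}&\text{if }i\notin S.\end{cases}
\]
For $S=[n]$ all factors split, and so does $j_{S}^{*}\cW$.

Otherwise we choose $k\notin S$. Define $s_{i}\colon V_{1}\to j_{S}^{*}W_{i}$ to
be $(0,q)$ if $i\in S$, and the identity if $i\notin S$. These maps commute with
the projections to $V_{2}$. So we can define
\[
j_{S}^{*}W\to V_{1}\oplus V_{0}^{\oplus(n-1)}\ ,\qquad
(w_{i})_{i}\mapsto\bigl(w_{k},\,(w_{i}-s_{i}(w_{k}))_{i\neq k}\bigr)\ .
\]
This is an isomorphism, with inverse given by $w_{k}=v$ and
$w_{i}=s_{i}(v)+u_{i}$ on $(v,(u_{i})_{i\ne k})$. It commutes with the
projections to $V_{2}$, and hence identifies their kernels. This proves
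\eqref{eq:shear}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}\label{sec:proofvan}

Let $\cV$ be an extension on $M$. Since $E^{0}$ sends disjoint unions to
products, we may assume that $M$ is connected. On a simply connected open set the
three sheaves are constant, and $\cV$ splits there because the fibres of $V_{2}$
are projective. It follows that $M$ has a \emph{finite} open covering
$U_{1},\dots,U_{n}$ such that $\cV$ splits over each $U_{i}$. This is clear if
$M$ is compact. In general it follows from Lemma \ref{lem:cover}, since
splittings over pairwise disjoint open sets combine to a splitting over their
union.

Let $\cW$ be as in Lemma \ref{lem:family}. By Definition \ref{def:class} we have
$j_{[n]}^{*}\delta(\cW)=0$, and $j_{S}^{*}\delta(\cW)=\delta(\cV)$ for all
$S\neq[n]$. We apply Lemma \ref{lem:cube} to $x=\delta(\cW)$ and use
$\sum_{S\subseteq[n]}(-1)^{|S|}=0$. This gives
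\[
0=\sum_{S\neq[n]}(-1)^{|S|}\,\delta(\cV)=(-1)^{n+1}\,\delta(\cV)\ ,
\]
so $\delta(\cV)=0$. \hfill$\Box$

\begin{ex}
Let $V\mapsto c(V)\in E^{0}(M)$ be a natural invariant of $R$-bundles which is
additive under direct sums. Applying the theorem to
$c(V_{0})-c(V_{1})+c(V_{2})$ shows that $c$ is additive on exact sequences. In
particular, the additivity of the underlying classes in $KR^{0}(M)$ is a
consequence of the argument and not an input to it.
\end{ex}

\section{Differential algebraic $K$-theory}\label{sec:diffK}

From now on $R$ is a number ring. The first two subsections recall the objects in
Theorem \ref{thm:main} and list the properties we use. The third contains the
proof.

\subsection{The flat part and the cycle map: a review of \cite{BG}}

Let $C$ be the complex with $C^{-k}:=K_{k}(R)\otimes\R$ and zero differential.
Let $\Omega(M;C)$ be the de Rham complex with coefficients in $C$, and let $H$
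denote the Eilenberg--MacLane functor. The canonical map $KR\to H(C)$ and the de
Rham equivalence give the first arrow in
\[
KR^{M}\longrightarrow H(\Omega(M;C))\longleftarrow H(\sigma^{\ge0}\Omega(M;C))\ ,
\]
where $\sigma^{\ge 0}$ is the subcomplex of elements of total degree $\ge0$. The
group $\KR(M)$ is $\pi_{0}$ of the homotopy pull-back of this diagram, see
\cite{HS} and \cite[Sec.~2]{BG}. There are natural homomorphisms
\[
\Omega^{-1}(M;C)/\im(d)\xrightarrow{\ a\ }\KR(M)\xrightarrow{\ \curv\ }
Z^{0}(\Omega(M;C))\ ,\qquad \curv\circ a=d\ .
\]
The curvature $\curv$ is induced by the projection of the pull-back to
$H(\sigma^{\ge0}\Omega(M;C))$. The fibre of this projection is $F^{M}$, where
$F\simeq\Sigma^{-1}KR\R/\Z$ is the fibre of $KR\to H(C)$. Since
$\pi_{1}H(\sigma^{\ge0}\Omega(M;C))=0$, the long exact homotopy sequence gives a
natural isomorphism
\begin{equation}\label{eq:flat}
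\ker(\curv)\cong F^{0}(M)\ .
\end{equation}

Consider a flat complex vector bundle $(L,\nabla)$ with a hermitian metric $h$.
Let $\nabla^{*}$ be the adjoint connection and $\omega:=\nabla^{*}-\nabla$. For
$p\ge1$, the Kamber--Tondeur form $\kappa_{p}(L,h)\in\Omega^{2p-1}(M)$ is a real
closed form, equal to a normalizing constant times $\Tr(\omega^{2p-1})$.

The characteristic form $\beta(V,g)\in Z^{0}(\Omega(M;C))$ of an $R$-bundle with
geometry $g=(h_{\sigma})_{\sigma}$ is built from these forms. Its component with
values in $K_{0}(R)\otimes\R=\R$ is the rank of $V$. Its other components are
\[
b_{p}\bigl((\kappa_{p}(V_{\sigma},h_{\sigma}))_{\sigma}\bigr)
\in\Omega^{2p-1}(M)\otimes K_{2p-1}(R)\ ,\qquad p\ge 1\ .
\]
Here $b_{p}\colon\bigoplus_{\sigma}\R\to K_{2p-1}(R)\otimes\R$ is a fixed linear
map which comes from Borel's calculation \cite{Borel} of the target. For $p=1$ it
includes subtracting the mean over all $\sigma$. Only the linearity of $b_{p}$
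matters below.

The cycle map in the statement of Theorem \ref{thm:main} is provided by the
following result. We use nothing about its construction.

\begin{theorem}[Bunke--Gepner {\cite[Sec.~3]{BG}}]\label{thm:cycle}
There are classes $\hcycl(V,g)\in\KR(M)$, defined for all isomorphism classes of
$R$-bundles with geometry on all manifolds $M$, which commute with pull-back
along smooth maps and satisfy
\begin{gather*}
\hcycl(V\oplus V',g\oplus g')=\hcycl(V,g)+\hcycl(V',g')\ ,\\
\curv(\hcycl(V,g))=\beta(V,g)\ .
\end{gather*}
\end{theorem}

\subsection{The torsion form}

Let $\mathcal{L}\colon 0\to L_{0}\xrightarrow{v}L_{1}\xrightarrow{v}L_{2}\to0$ be
an exact sequence of flat complex vector bundles with hermitian metrics
$h=(h_{0},h_{1},h_{2})$. Let $N$ act on $L_{i}$ as multiplication by $i$, and put
$\phi(z):=(1+2z^{2})e^{z^{2}}$. Up to a normalizing constant, the torsion form
$T_{p}(\mathcal{L},h)\in\Omega^{2p-2}(M)$ of Bismut and Lott
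\cite[Def.~2.20]{BL} is the component of degree $2p-2$ of
\[
\int_{0}^{\infty}\Tr_{s}\Bigl[N\Bigl(\phi\bigl(\omega+\sqrt{t}\,(v^{*}-v)\bigr)
-\phi\bigl(\sqrt{-t}\,\bigr)\Bigr)\Bigr]\,\frac{dt}{t}\ ,
\]
where $\Tr_{s}$ is the supertrace on $L_{0}\oplus L_{1}\oplus L_{2}$; see also
\cite[Sec.~2.1]{Goette}. The formula shows that $T_{p}$ depends only on the
isomorphism class of $(\mathcal{L},h)$, commutes with pull-back, and is additive
under orthogonal direct sums. By \cite[Thms.~2.22 and A1.1]{BL} we have
\[
dT_{p}(\mathcal{L},h)=\sum_{i=0}^{2}(-1)^{i}\kappa_{p}(L_{i},h_{i})\ ,
\]
and $T_{p}(\mathcal{L},h)=0$ if $\mathcal{L}$ is the split sequence with
$L_{1}=L_{0}\oplus L_{2}$ as flat bundles and $h_{1}=h_{0}\oplus h_{2}$.

For an extension $\cV$ of $R$-bundles with geometries $g$, the form
$\cT(\cV,g)\in\Omega^{-1}(M;C)$ has the components
$b_{p}\bigl((T_{p}(\cV_{\sigma},h_{\sigma}))_{\sigma}\bigr)$ for $p\ge1$. It is
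the form denoted by $\cT_{\Z}$ in \cite[Sec.~5.7.3]{BT}. Since the $b_{p}$ are
linear and the alternating sum of the ranks is zero, it has the following
properties.
\begin{enumerate}
\item[(T1)] $\cT$ is invariant under isomorphisms, commutes with pull-back, and
is additive under direct sums.
\item[(T2)] $d\cT(\cV,g)=\sum_{i=0}^{2}(-1)^{i}\beta(V_{i},g_{i})$.
\item[(T3)] $\cT(\cV,g)=0$ if $\cV$ is the split extension with
$V_{1}=V_{0}\oplus V_{2}$ and $g_{1}=g_{0}\oplus g_{2}$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main}}

For an extension $\cV$ on $M$ with geometries $g$ we put
\[
\delta(\cV,g):=\sum_{i=0}^{2}(-1)^{i}\,\hcycl(V_{i},g_{i})-a(\cT(\cV,g))\ .
\]
By Theorem \ref{thm:cycle} and (T1), this class is invariant under isomorphisms,
commutes with pull-back, and is additive under direct sums. By (T2) and
$\curv\circ a=d$ its curvature is zero. Using \eqref{eq:flat}, we regard it as an
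element of $F^{0}(M)$.

Geometries exist on every $R$-bundle, and they form a convex set. Given two
choices $g$ and $g'$ for $\cV$, we can therefore find geometries $\tilde g$ on
the pull-back $\tilde\cV$ of $\cV$ to $M\times\R$ which restrict to $g$ at $0$
and to $g'$ at $1$. Then $\delta(\cV,g)$ and $\delta(\cV,g')$ are the
restrictions of $\delta(\tilde\cV,\tilde g)\in F^{0}(M\times\R)$ along two
homotopic maps, so they agree. Thus $\delta(\cV):=\delta(\cV,g)$ is well defined,
and it satisfies conditions 1 and 2 of Definition \ref{def:class}.

If $\cV$ splits, we identify $V_{1}$ with $V_{0}\oplus V_{2}$ and choose
$g_{1}=g_{0}\oplus g_{2}$. The additivity of $\hcycl$ and (T3) then give
$\delta(\cV)=0$, which is condition 3.

So $\delta$ is an additive characteristic class of extensions with values in
$F^{0}$. By Theorem \ref{thm:vanishing} it is zero, and this is Lott's relation.
\hfill$\Box$

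\begin{rem}
The proof shows that Lott's relation holds for every cycle map with the
properties in Theorem \ref{thm:cycle}, and for every form $\cT$ which satisfies
(T1)--(T3). In particular, no comparison of normalizations beyond (T2) is needed.
\end{rem}

\appendix
\section{A covering lemma}\label{sec:app}

The following fact is standard. The construction is the one used in
\cite[Lemma~5.9]{MS}.

\begin{lem}\label{lem:cover}
Let $\mathcal{O}$ be an open covering of a manifold $M$ of dimension $d$. Then
$M=U_{1}\cup\dots\cup U_{d+1}$, where each $U_{k}$ is a union of pairwise
disjoint open sets, each contained in a member of $\mathcal{O}$.
\end{lem}

\begin{proof}
The covering dimension of $M$ is at most $d$, see \cite{Engelking}. This means
that $\mathcal{O}$ has an open refinement $(O_{\alpha})$ in which no point lies
in more than $d+1$ members. Let $(\rho_{\alpha})$ be a locally finite partition
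of unity subordinate to it. For a finite non-empty set $A$ of indices put
\[
O_{A}:=\Bigl\{m\in M\ \Big|\ \min_{\alpha\in A}\rho_{\alpha}(m)>
\max_{\alpha\notin A}\rho_{\alpha}(m)\Bigr\}\ ,
\]
where an empty maximum is $0$. This set is open by local finiteness, and it is
contained in $O_{\alpha}$ for every $\alpha\in A$. If $A\neq A'$ have the same
cardinality, choose $\alpha\in A\setminus A'$ and $\alpha'\in A'\setminus A$.
Then $\rho_{\alpha}>\rho_{\alpha'}$ on $O_{A}$, while the reverse inequality
holds on $O_{A'}$. So these two sets are disjoint. Finally, a point $m$ lies in
$O_{A}$ for $A=\{\alpha\mid\rho_{\alpha}(m)>0\}$, and $1\le|A|\le d+1$. Hence we
can take $U_{k}:=\bigcup_{|A|=k}O_{A}$.
\end{proof}

\end{document}
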